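\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CONJ}[THM]{Conjecture}
\newtheorem{CLAIM}{Claim}
\newtheorem*{THMMAIN}{Theorem~\ref{thm:main}}
\newtheorem*{CORALPHA}{Corollary~\ref{cor:alpha}}
\newtheorem*{CORORDER}{Corollary~\ref{cor:order}}
\theoremstyle{definition}
\newtheorem{DEFN}[THM]{Definition}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\FF{\mathbb F_2}
\newcommand\PP{\mathbb P}

\begin{document}
\title{Spanning bipartite subgraphs of linear connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomassen conjectured that every graph of sufficiently large connectivity has a spanning bipartite $k$-connected subgraph. We prove that connectivity $O(k+\log\alpha)$ suffices, where $\alpha$ is the independence number. This proves the conjecture, with a bound linear in $k$, for all graphs with $\alpha\le 2^k$. It also shows that the connectivity required of an $n$-vertex graph is $\Theta(k)$ whenever $k\ge\log n$. The theorem holds for all signed graphs. We do not prove the conjecture in full.
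\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A graph is \emph{bipartitely $k$-connected} if it has a spanning bipartite $k$-connected subgraph. The corresponding notion for edge-connectivity is well understood, since a maximum cut of a $(2k-1)$-edge-connected graph forms a spanning $k$-edge-connected subgraph. In 1989, Thomassen proposed that vertex-connectivity behaves similarly.

\begin{CONJ}[Thomassen \cite{thomassen}]\label{conj}
For every $k$ there is an integer $f(k)$ such that every $f(k)$-connected graph is bipartitely $k$-connected.
\end{CONJ}

Progress is usually measured by $f(k,n)$, the least integer $K$ such that every $K$-connected graph on $n$ vertices is bipartitely $k$-connected. The first general bound is due to Delcourt and Ferber.

\begin{THM}[Delcourt and Ferber \cite{df}]
$f(k,n)=O(k^3\log n)$.
\end{THM}

Yuster reduced the exponent of $k$.

\begin{THM}[Yuster \cite{yuster}]
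$f(k,n)=O(k^2\log n)$.
\end{THM}

Yuster also obtained bounds of order $\sqrt{kn}$ when $k$ is linear in $n$, or is a fixed power of $n$ that is at least $n^{1/3}$. We recall that a bound of order $k\log(n/k)$ has since been announced, although we cannot supply a verified reference. Each of these bounds exceeds the trivial lower bound $k$ by a factor that grows with $n/k$. None of them is used below.

In this paper we replace that factor by an additive term, and we replace $n$ by the independence number. We do so for a stronger property. Call $G$ \emph{strongly bipartitely $k$-connected} if every subdivision of $G$ contains a bipartite subdivision of a spanning $k$-connected subgraph of $G$.

All graphs are finite and simple, $k$ is a positive integer, and $\log$ has base $2$. We write $\kappa(G)$ for the connectivity and $\alpha(G)$ for the independence number, and we let
\[
\beta(G)=\sum_{v\in V(G)}\frac1{\deg_G(v)+1}.
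\]
Clearly $\beta(G)\ge1$, and the theorem of Caro~\cite{caro} and Wei~\cite{wei} states that $\beta(G)\le\alpha(G)$. Here is our main result. We have not tried to optimize the constant.

\begin{THMMAIN}
If $\kappa(G)\ge 10^6(k+\log\beta(G))$, then $G$ is strongly bipartitely $k$-connected.
\end{THMMAIN}

It has the following two consequences. The first proves Conjecture~\ref{conj}, with a linear function, for dense graphs and for graphs of bounded independence number.

\begin{CORALPHA}
Let $G$ be a graph with $\kappa(G)\ge10^6(k+\log a)$, where $a\ge1$. If $\alpha(G)\le a$, or if $G$ has minimum degree at least $\abs{V(G)}/a$, then $G$ is bipartitely $k$-connected.
\end{CORALPHA}

The second determines the order of $f(k,n)$ for every $k\ge\log n$, and in particular whenever $k$ is a fixed power of $n$.

\begin{CORORDER}
For all $n>k$, we have $k\le f(k,n)\le\lceil10^6(k+\log n)\rceil$. In particular, $f(k,n)=\Theta(k)$ uniformly for $\log n\le k<n$.
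\end{CORORDER}

These results fall short of Conjecture~\ref{conj}. For fixed $k$ and arbitrary graphs, our bound is still of order $\log n$.

The stronger property is modeled on the work of Huynh, King, Oum and Verdian-Rizi~\cite{hkov} on even-cycle decompositions. They ask for a parity property in all subdivisions at once and treat the subdivisions as signatures. Our proof holds in reserve a random half of the vertices. If a few deletions destroy all of its odd cycles, then a pigeonhole argument gives the required subgraph directly. Otherwise, its odd cycles connect the two sheets of the double cover, and we show that a random re-signing works.

The second case is a sampling problem. Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{sampling} proved that a random half of the vertices of a $K$-connected $n$-vertex graph induces an $\Omega(K)$-connected subgraph with high probability, once $K$ is a large enough multiple of $\log n$. Lemma~\ref{lem:vertexsample} is a variant of their theorem, and the device in Lemma~\ref{lem:halving} is also theirs. We cannot apply their theorem to the double cover, because our sample never contains both copies of a vertex. We instead prove a differential inequality, using the Margulis--Russo formula and a local modification of a kind familiar in percolation theory (see~\cite{grimmett}).

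We proceed as follows. Section~\ref{sec:sign} introduces signed graphs and their double covers. Section~\ref{sec:robust} treats robust dominating sets, which give the first case above. Section~\ref{sec:sections} proves the sampling lemma, and Section~\ref{sec:main} proves the main theorem. The two corollaries are derived in Section~\ref{sec:bip}.

\section{Signed graphs}\label{sec:sign}
A \emph{signature} of a graph $G$ is a set $\Sigma\subseteq E(G)$, and $(G,\Sigma)$ is then a \emph{signed graph}. We let $\sigma:E(G)\to\FF$ be the indicator function of $\Sigma$. A cycle is \emph{odd} if it has an odd number of edges in $\Sigma$. A subgraph with no odd cycle is \emph{balanced}.

For $x:V(G)\to\FF$, let $G_x$ be the spanning subgraph of $G$ formed by the edges $uv$ with
\[
x(u)+x(v)=\sigma(uv).
\]
These are the edges that lie outside the signature after \emph{re-signing} on the cut between $x^{-1}(0)$ and $x^{-1}(1)$. Summing the displayed equation around a cycle shows that $G_x$ is balanced. Conversely, every balanced subgraph is contained in some $G_x$. Indeed, we can solve the equations on a spanning forest of the subgraph, and balance then gives the equations for its remaining edges.

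Given a subdivision of $G$, let $\Sigma$ consist of the edges that are replaced by paths of odd length. Every signature arises in this way, and a subgraph of $G$ is balanced exactly when its subdivision is bipartite. We may therefore work with the following form of the definition.

\begin{DEFN}
A graph $G$ is strongly bipartitely $k$-connected if, for every signature of $G$, there is a function $x:V(G)\to\FF$ such that $G_x$ is $k$-connected.
\end{DEFN}

The \emph{double cover} of $(G,\Sigma)$ (see~\cite{zaslavsky}) has vertex set $V(G)\times\FF$. Two vertices $(u,i)$ and $(v,j)$ are adjacent when $uv\in E(G)$ and $i+j=\sigma(uv)$. Thus $G_x$ is isomorphic to the subgraph of the double cover induced by $\{(v,x(v)):v\in V(G)\}$.

\begin{LEM}\label{lem:cover}
Let $X\subseteq V(G)$. If $G[X]$ is connected and contains an odd cycle, then $X\times\FF$ induces a connected subgraph of the double cover.
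\end{LEM}
\begin{proof}
Let $v$ lie on an odd cycle of $G[X]$. Lifting this cycle gives a path from $(v,0)$ to $(v,1)$ within $X\times\FF$. For each $(u,i)\in X\times\FF$, a $u$-$v$ path of $G[X]$ lifts to a path from $(u,i)$ to one of these two vertices.
\end{proof}

\section{Robust sets}\label{sec:robust}
A set $R\subseteq V(G)$ is \emph{dominating} if every vertex outside $R$ has a neighbor in $R$. A \emph{backbone} of $G$ is a non-empty dominating set $R$ such that $G[R]$ is connected. Note that every superset of a backbone is a backbone.

For a positive integer $\ell$, we call $R$ \emph{$\ell$-robust} if $R\setminus Z$ is a backbone whenever $\abs Z<\ell$. The following facts are immediate.
\begin{itemize}
\item If $R$ is $\ell$-robust, then $\abs R\ge\ell$, and every vertex outside $R$ has at least $\ell$ neighbors in $R$.
\item If $R$ is $(\ell+\ell')$-robust and $\abs Z\le\ell$, then $R\setminus Z$ is $\ell'$-robust.
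\item If $V(G)$ is $k$-robust and $\abs{V(G)}>k$, then $G$ is $k$-connected.
\end{itemize}

\begin{LEM}\label{lem:balanced}
Let $(G,\Sigma)$ be a signed graph with a $2k$-robust set $R$ such that $G[R]$ is balanced. Then $G_x$ is $k$-connected for some $x$.
\end{LEM}
\begin{proof}
Define $x$ on $R$ so that every edge of $G[R]$ belongs to $G_x$. Each vertex $v\notin R$ has at least $2k$ edges to $R$, and each of these belongs to $G_x$ for exactly one choice of $x(v)$. By the pigeonhole principle, we can choose $x(v)$ so that at least $k$ of them belong to $G_x$.

Let $\abs Z<k$. Then $G_x[R\setminus Z]=G[R\setminus Z]$ is non-empty and connected, and every vertex outside $R\cup Z$ has a neighbor in $R\setminus Z$ in $G_x$. Hence $G_x-Z$ is connected. Since $\abs{V(G)}\ge 2k>k$, we are done.
\end{proof}

The next lemma lets us prove robustness without a union bound over the sets $Z$.

\begin{LEM}\label{lem:halving}
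Let $R$ be a random subset of $V(G)$, with any distribution. Obtain $R'$ from $R$ by keeping each element independently with probability $1/2$. Then
\[
\PP(R\text{ is not $\ell$-robust})\le2^\ell\,\PP(R'\text{ is not a backbone}).
\]
\end{LEM}
\begin{proof}
Condition on a value of $R$ that is not $\ell$-robust, and fix $Z$ with $\abs Z<\ell$ such that $R\setminus Z$ is not a backbone. With probability at least $2^{-\ell}$, we have $R'\subseteq R\setminus Z$. In that case $R'$ is not a backbone.
\end{proof}

\section{Random sections}\label{sec:sections}
We treat two situations together. In this section, either $r=1$ and $H=G$, or $r=2$ and $H$ is the double cover of $(G,\Sigma)$. The \emph{fibre} of $v\in V(G)$ is the set of its $r$ copies in $H$. No edge of $H$ joins two vertices of the same fibre. If $uv\in E(G)$, then each copy of $v$ is adjacent to exactly one copy of $u$.

A \emph{section} is a set $S\subseteq V(H)$ with at most one vertex in each fibre. A vertex of $H$ is \emph{free} for $S$ if its fibre is disjoint from $S$. A \emph{component} of $S$ is the vertex set of a component of $H[S]$, and $c(S)$ denotes the number of components.

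We call $S$ \emph{$\ell$-mendable} if, for every component $C\ne S$, there are $\ell$ vertex-disjoint paths of free vertices, each starting at a neighbor of $C$ and ending at a neighbor of $S\setminus C$. Paths with a single vertex are allowed.

We first show that, as long as a dominating section is mendable, adding random vertices makes its components merge quickly. Let $D$ be a section and let $0\le p<1$. We extend $D$ to a random section by treating the fibres disjoint from $D$ independently. With probability $p$ we add a uniformly chosen vertex of the fibre, and otherwise we add nothing. Let $\mu_p$ be the resulting distribution.

\begin{LEM}\label{lem:merge}
Let $D$ be a dominating section of $H$, let $0<q<1$, and let $\varepsilon\ge0$. Suppose that, for every $p\in[0,q]$, a section drawn from $\mu_p$ is $\ell$-mendable with probability at least $1-\varepsilon$. Then a section drawn from $\mu_q$ fails to be a backbone of $H$ with probability at most
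\[
c(D)\left(\varepsilon+e^{-\ell q^2/(4r^2)}\right).
\]
\end{LEM}
\begin{proof}
All sums over $S$ range over the sections containing $D$. Every such section is dominating. Let
\[
\varphi(p)=\sum_S\mu_p(S)\,(c(S)-1).
\]
The probability that we must bound is at most $\varphi(q)$.

For a vertex $w$ that is free for $S$, let $a(S,w)$ be the number of components of $S$ containing a neighbor of $w$. Then $a(S,w)\ge1$ and
\[
c(S\cup\{w\})=c(S)-(a(S,w)-1).
\]
In particular, $c(S)\le c(D)$ for all $S$.

A \emph{short link} of $S$ is a pair $(C,w)$, where $C$ is a component of $S$ and $w$ is a free vertex with neighbors in both $C$ and $S\setminus C$. A \emph{long link} of $S$ is a triple $(C,w,w')$, where $C$ is a component of $S$ and $w,w'$ are adjacent free vertices such that $w$ has no neighbor in $S\setminus C$ and $w'$ has no neighbor in $C$. Let $M_1(S)$ and $M_2(S)$ be the numbers of short and long links. For $0<p\le q$ and $i\in\{1,2\}$, let
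\[
m_i(p)=\sum_S\mu_p(S)M_i(S).
\]

\begin{CLAIM}\label{cl:derivative}
$m_1(p)\le-2r\,\varphi'(p)$.
\end{CLAIM}
\begin{proof}[Subproof]
The function $\varphi$ is a polynomial. Differentiating one fibre at a time gives
\[
-\varphi'(p)=\frac1{r(1-p)}\sum_S\mu_p(S)\sum_{w\text{ free for }S}\bigl(a(S,w)-1\bigr).
\]
A free vertex $w$ is in no short link if $a(S,w)=1$. Otherwise it is in exactly $a(S,w)\le2(a(S,w)-1)$ short links. The claim follows.
\end{proof}

\begin{CLAIM}\label{cl:long}
$m_2(p)\le\dfrac{r(1-p)}p\,m_1(p)$.
\end{CLAIM}
\begin{proof}[Subproof]
Let $(C,w,w')$ be a long link of $S$, and put $S'=S\cup\{w\}$ and $C'=C\cup\{w\}$. Since $S$ is dominating, $w$ has a neighbor in $C$ and $w'$ has a neighbor in $S\setminus C$. Thus $C'$ is a component of the section $S'$. The vertex $w'$ is still free for $S'$, because adjacent vertices lie in different fibres. Hence $(C',w')$ is a short link of $S'$.

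The map $(S,C,w,w')\mapsto(S',C',w')$ is injective, since $w$ is the only neighbor of $w'$ in $C'$. Moreover,
\[
\mu_p(S)=\frac{r(1-p)}p\,\mu_p(S').
\]
Summing over all $S$ and all long links of $S$ proves the claim.
\end{proof}

\begin{CLAIM}\label{cl:many}
If $S$ is $\ell$-mendable, then $M_1(S)+M_2(S)\ge\ell\,(c(S)-1)$.
\end{CLAIM}
\begin{proof}[Subproof]
We may assume that $c(S)\ge2$. Fix a component $C$, and let $P$ be one of the $\ell$ disjoint paths provided for $C$. Suppose that no vertex of $P$ forms a short link with $C$. Then each vertex of $P$ has neighbors in exactly one of $C$ and $S\setminus C$. The first vertex has them in $C$, and the last has them in $S\setminus C$. So two consecutive vertices of $P$ form a long link with $C$. Therefore every component occurs in at least $\ell$ links.
\end{proof}

The sections that are not $\ell$-mendable contribute at most $\varepsilon c(D)$ to $\varphi(p)$. Let $\psi(p)=\varphi(p)-\varepsilon c(D)$. Applying Claims~\ref{cl:many}, \ref{cl:long} and~\ref{cl:derivative} in turn, and using $p+r(1-p)\le r$, we obtain
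\[
\ell\,\psi(p)\le m_1(p)+m_2(p)\le\frac rp\,m_1(p)\le-\frac{2r^2}p\,\psi'(p).
\]
Thus $\psi(p)e^{\ell p^2/(4r^2)}$ is non-increasing on $[0,q]$. Since $\psi(0)\le c(D)$, the lemma follows.
\end{proof}

We now generate the starting section at random as well. For each $v\in V(G)$, choose a time $\tau(v)$ uniformly from $[0,1]$ and a vertex $\xi(v)$ uniformly from the fibre of $v$. All of these choices are independent. For $t\in[0,1]$, let
\[
S_t=\{\xi(v):\tau(v)\le t\}.
\]

\begin{LEM}\label{lem:sample}
Suppose that $G$ has minimum degree at least $\ell$. Let $\mathcal B$ be the event that $S_t$ is not $\ell$-mendable for some $t\in[r/8,r/4]$. Then
\[
\PP(S_{r/4}\text{ is not a backbone of }H)\le35\,\beta(G)\,e^{-\ell/400}+e^{\ell/400}\,\PP(\mathcal B).
\]
\end{LEM}
\begin{proof}
Write $\beta=\beta(G)$ and $T=e^{\ell/400}$. Call a section $D$ \emph{good} if it is dominating and $c(D)\le T$. We first show that $S_{r/8}$ is likely to be good.

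Each vertex of $H$ lies in $S_{r/8}$ with probability $1/8$, independently for vertices in different fibres. So a copy of a vertex of degree $d\ge\ell$ has no neighbor in $S_{r/8}$ with probability
\[
(7/8)^d\le e^{-d/8}\le\frac{16\,e^{-\ell/16}}{d+1},
\]
where we used $e^{d/16}\ge(d+1)/16$. Hence $S_{r/8}$ fails to be dominating with probability at most $32\beta e^{-\ell/16}$.

Call $v\in V(G)$ \emph{early} if there is no $u$ such that $\tau(u)<\tau(v)$ and $\xi(u)$ is adjacent to $\xi(v)$. Every component of $S_{r/8}$ contains $\xi(v)$ for some early $v$, as we see by choosing $\tau(v)$ minimum within the component. A vertex of degree $d$ is early with probability
\[
\int_0^1(1-s/r)^d\,ds\le\frac r{d+1}.
\]
So the expectation of $c(S_{r/8})$ is at most $2\beta$. By Markov's inequality, $c(S_{r/8})>T$ with probability at most $2\beta/T$. Altogether, $S_{r/8}$ fails to be good with probability at most $34\beta e^{-\ell/400}$.

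Now condition on $S_{r/8}=D$, where $D$ is good. For $t\in[r/8,r/4]$, the section $S_t$ has distribution $\mu_p$ with $p=(t-r/8)/(1-r/8)$. Here $p$ runs from $0$ to $q=r/(8-r)$, and
\[
\frac{q^2}{4r^2}=\frac1{4(8-r)^2}\ge\frac1{200}.
\]
We apply Lemma~\ref{lem:merge} with $\varepsilon=\PP(\mathcal B\mid S_{r/8}=D)$ and average over the good sections $D$. The probability that $S_{r/8}$ is good but $S_{r/4}$ is not a backbone is therefore at most
\[
T\bigl(\PP(\mathcal B)+e^{-\ell/200}\bigr)=e^{\ell/400}\,\PP(\mathcal B)+e^{-\ell/400}.
\]
Since $\beta\ge1$, adding the two estimates completes the proof.
\end{proof}

When $r=1$, mendability is automatic, and we obtain the following.

\begin{LEM}\label{lem:vertexsample}
Let $G$ be a graph with $K=\kappa(G)\ge1$, and let $R$ be a uniformly random subset of $V(G)$. Then, for every positive integer $L$,
\[
\PP(R\text{ is not $L$-robust})\le35\,\beta(G)\,2^Le^{-K/400}.
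\]
\end{LEM}
\begin{proof}
Take $r=1$. We claim that every $S\subseteq V(G)$ is $K$-mendable. Let $C\ne S$ be a component of $S$, and choose $u\in C$ and $v\in S\setminus C$. By Menger's theorem, there are $K$ internally disjoint $u$-$v$ paths. On each of them, take the subpath strictly between its last vertex in $C$ and the next vertex in $S$. These subpaths are non-empty and pairwise disjoint, and they avoid $S$. This proves the claim.

We can therefore apply Lemma~\ref{lem:sample} with $\ell=K$ and $\PP(\mathcal B)=0$. Keeping each element of $R$ independently with probability $1/2$ yields a set with the same distribution as $S_{1/4}$. So we are done by Lemma~\ref{lem:halving}.
\end{proof}

\section{Highly connected signed graphs}\label{sec:main}
When $r=2$, choosing one copy of a vertex makes the other copy unavailable, so mendability is no longer automatic. The next lemma recovers it from odd cycles among the unused vertices.

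\begin{LEM}\label{lem:reserve}
Let $(G,\Sigma)$ be a signed graph in which no $2k$-robust set induces a balanced subgraph. Let $H$ be its double cover, and let $R\subseteq V(G)$ be $(\ell+2k)$-robust. Then every section of $H$ that is disjoint from $R\times\FF$ is $\ell$-mendable.
\end{LEM}
\begin{proof}
Let $S$ be such a section, and let $C\ne S$ be a component of $S$. All vertices of $R\times\FF$ are free for $S$. Let $A$ and $B$ be the sets of vertices in $R\times\FF$ with a neighbor in $C$ and in $S\setminus C$, respectively. By Menger's theorem, it suffices to show that $H[R\times\FF]-Y$ contains an $A$-$B$ path whenever $\abs Y<\ell$.

Let $X$ be the set of vertices of $R$ whose fibres are disjoint from $Y$. Then $X$ is $2k$-robust. So $G[X]$ is connected and, by hypothesis, contains an odd cycle. By Lemma~\ref{lem:cover}, $H[X\times\FF]$ is connected. Since $X$ is dominating in $G$, every vertex of $S$ has a neighbor in $X\times\FF$. Thus $X\times\FF$ meets both $A$ and $B$, and it contains the required path.
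\end{proof}

We can now prove the main theorem.

\begin{THM}\label{thm:main}
If $\kappa(G)\ge 10^6(k+\log\beta(G))$, then $G$ is strongly bipartitely $k$-connected.
\end{THM}
\begin{proof}
Let $\Sigma$ be a signature of $G$. By Lemma~\ref{lem:balanced}, we may assume that no $2k$-robust set induces a balanced subgraph. We show that a uniformly random $x$ then makes $G_x$ $k$-connected with positive probability.

Write $\beta=\beta(G)$, and put
\[
m=k+\log\beta\ge1,\qquad \ell=\lceil2400m\rceil\le2401m.
\]
The minimum degree of $G$ is at least $\kappa(G)\ge\ell$, and $\abs{V(G)}>k$. Let $H$ be the double cover of $(G,\Sigma)$, and choose $\tau$ and $\xi$ as in Section~\ref{sec:sections}, with $r=2$. Define $x$ by $\xi(v)=(v,x(v))$, and let
\[
W=\{v\in V(G):\tau(v)\le1/2\},\qquad R=V(G)\setminus W.
\]
Each of $W$ and $R$ is a uniformly random subset of $V(G)$, and $W$ is independent of $x$.

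For $t\le1/2$, the section $S_t$ is disjoint from $R\times\FF$. By Lemma~\ref{lem:reserve}, the event $\mathcal B$ of Lemma~\ref{lem:sample} can occur only if $R$ is not $(\ell+2k)$-robust. Lemma~\ref{lem:vertexsample} therefore gives
\begin{equation}\label{eq:bad}
\PP(\mathcal B)\le35\,\beta\,2^{\ell+2k}e^{-2500m}.
\end{equation}

If $S_{1/2}$ is a backbone of $H$, then $W$ is a backbone of $G_x$. For each fixed $x$, we apply Lemma~\ref{lem:halving} to the graph $G_x$, the set $V(G)$ and its random half $W$. Averaging over $x$, and then using Lemma~\ref{lem:sample} and~\eqref{eq:bad}, we obtain
\begin{align*}
\PP(G_x\text{ is not $k$-connected})
&\le2^k\,\PP(S_{1/2}\text{ is not a backbone of }H)\\
&\le35\cdot2^k\beta\left(e^{-\ell/400}+e^{\ell/400}\,2^{\ell+2k}e^{-2500m}\right).
\end{align*}
Now $35\cdot2^k\beta=35\cdot2^m\le70^m\le e^{4.25m}$. Also,
\[
6m\le\ell/400\le7m\qquad\text{and}\qquad 2^{\ell+2k}\le2^{2403m}\le e^{1666m}.
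\]
So the probability above is at most $e^{-1.75m}+e^{-800m}<1$, as required.
\end{proof}

A uniformly random $x$ cannot by itself remove the logarithmic term. A $K$-regular graph on $n$ vertices has at least $n/(K^2+1)$ vertices with pairwise disjoint closed neighborhoods. Each of them is isolated in $G_x$ with probability $2^{-K}$, independently of the others. So if $K\le\frac12\log n$, then $G_x$ has an isolated vertex with probability tending to $1$ as $n\to\infty$.

\section{Bipartite subgraphs}\label{sec:bip}
We close by returning to Thomassen's question. Since $G$ is a subdivision of itself, a strongly bipartitely $k$-connected graph is bipartitely $k$-connected.

\begin{COR}\label{cor:alpha}
Let $G$ be a graph with $\kappa(G)\ge10^6(k+\log a)$, where $a\ge1$. If $\alpha(G)\le a$, or if $G$ has minimum degree at least $\abs{V(G)}/a$, then $G$ is bipartitely $k$-connected.
\end{COR}
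\begin{proof}
In the first case, $\beta(G)\le a$ by the theorem of Caro and Wei. In the second case, $\beta(G)\le a$ because each term of the sum defining $\beta(G)$ is at most $a/\abs{V(G)}$. So Theorem~\ref{thm:main} applies in both cases.
\end{proof}

\begin{COR}\label{cor:order}
For all $n>k$, we have $k\le f(k,n)\le\lceil10^6(k+\log n)\rceil$. In particular, $f(k,n)=\Theta(k)$ uniformly for $\log n\le k<n$.
\end{COR}
\begin{proof}
The upper bound is Corollary~\ref{cor:alpha} with $a=n$. For the lower bound, add a vertex of degree $k-1$ to $K_{n-1}$. The resulting graph is $(k-1)$-connected and has no spanning $k$-connected subgraph.
\end{proof}

\end{document}
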